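\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\br}{\bm{r}}

\title{Self-Consistent Theory of Anderson Localization:\\
Three-Loop Accuracy and Leading Corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The self-consistent theory of Anderson localization is compared with the loop
expansion of the nonlinear $\sigma$ model for time-reversal invariant systems.
Although the theory is built from the one-loop correction alone, it is shown to
give the mean d.c.\ conductance exactly through three loops, for any sample
shape, dimension and number of leads. This order cannot be improved. At finite
frequency the leading deviations are calculated in closed form. They consist of
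one two-loop term in the diffusion propagator of an open sample, and of a
three-loop term in the self-consistent equation for $D(\omega)$. The latter is
evaluated in $d=1,2,3$. In three dimensions it contains a singularity
$\omega^{3/2}\ln\omega$ which the original theory does not have. Applications
and checks against exact results are discussed.
\end{abstract}

\section{Introduction to the self-consistent theory}

\subsection{Brief historical review}

Interference of multiply scattered waves slows down diffusion in a random medium
and may stop it altogether \cite{and58}. Vollhardt and W\"olfle \cite{vw80}
described this effect by inserting the renormalized diffusion coefficient into
the weak localization correction. Their theory, reviewed in Ref.~\cite{wv10},
was extended to open samples by letting the diffusion coefficient depend on
position \cite{vtlw00}. It is a standard tool for the analysis of experiments
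with ultrasound \cite{hu08}, microwaves \cite{goi26} and cold atoms
\cite{ban26}.

The diagrammatic derivations \cite{vw80,cs08} control the first order of
perturbation theory, and the higher orders follow from the assumption of
self-consistency. Their accuracy has to be judged against the nonlinear $\sigma$
model (NL$\sigma$M) \cite{weg79,efe97}, within which Tian \cite{tian08}
justified local diffusion at weak coupling. Comparisons at high order are known
in two situations. In an infinite medium near $d=2$ the two- and three-loop
terms of the $\beta$-function vanish \cite{hik81}, as they do in the
self-consistent theory, while the four-loop term does not \cite{weg89}; see also
Ref.~\cite{alt24}. For a single uniform wire Payne, Yamilov and Skipetrov
\cite{pys10} expanded the self-consistent conductance through three loops and
found that it coincides with the exact series \cite{mir00}. They asked whether
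the theory remains quantitative in three dimensions. In localized wires it is
known to fail \cite{pys10,tcz10}.

Neither comparison settles the general case. The $\beta$-function fixes only the
logarithmic terms near $d=2$, and the result for the wire rests on an exact
solution in one dimension. We are not aware of a corresponding result for
general samples, or of a calculation of the three-loop deviation of $D(\omega)$
in general dimension. Both are given below.

\subsection{Self-consistent equations for open media}

We put $\hbar=1$ and denote by $N_F$ the density of states per spin. It is
convenient to use the variables
\begin{equation}
\sigma_0=2\pi N_FD_0,\qquad \sigma=2\pi N_FD,\qquad s=-2\pi iN_F\omega ,
\end{equation}
where $D_0$ and $D$ are the bare and the renormalized diffusion coefficient.
Absorption adds a positive constant to $s$. The bare conductivity $\sigma_0$ may
depend on position. The self-consistent equations are
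\begin{equation}
\frac{\sigma_0(\br)}{\sigma(\br)}=1+2C(\br,\br),\qquad
[s-\nabla\sigma(\br)\nabla]\,C(\br,\br')=\delta(\br-\br').
\label{sc}
\end{equation}
The sample is attached to ideal leads, on which $C=0$. The rest of its surface
is reflecting.

All transport coefficients needed here are contained in one quadratic form. We
assign a potential $u_\alpha$ to each lead $\alpha$ and a potential $u(\br)$ to
the bulk, and define
\begin{equation}
\cE_{\rm SC}[u]=\int d^dr\,\big[\sigma(\nabla\theta)^2+s(\theta-u)^2\big].
\label{esc}
\end{equation}
Here $\theta$ solves $(s-\nabla\sigma\nabla)\theta=su$, with $\theta=u_\alpha$
on lead $\alpha$. For $s=0$ this is the dissipated power.

\subsection{Scope of the results}

The expansion parameter is $1/g$, where $g$ is a common scale factor of
$\sigma_0$ and $s$ at fixed geometry and cutoff. A term of relative order
$g^{-k}$ is called a $k$-loop term. We obtain three results.
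\begin{enumerate}
\item[(A)] At $\omega=0$, eq.~\eqref{sc} gives the conductance matrix of every
sample exactly through three loops; see eq.~\eqref{A}.
\item[(B)] At any frequency and in any geometry, the self-consistent diffusion
propagator becomes exact through two loops when one explicit term is added; see
eqs.~\eqref{B1} and \eqref{B2}.
\item[(C)] In an infinite medium of any dimension, the self-consistent equation
for $D(\omega)$ becomes exact through three loops when it is replaced by
eq.~\eqref{C1}.
\end{enumerate}
These are statements about the loop expansion of the replica NL$\sigma$M. They
do not concern the critical exponents or the strongly localized regime.

The method combines two known tools, the covariant perturbation theory of
$\sigma$ models \cite{fri80} and the large-$N$ solution of the $O(N)$ model
\cite{sta68}. Every diagram is an integral, which depends on the sample, times a
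number, which depends on the target space. We construct an $O(N)$ model whose
large-$N$ limit is eq.~\eqref{sc}, and then compare the numbers. Only diagrams
for which they differ have to be integrated.

\section{Fundamental concepts of the field-theoretic description}

\subsection{Nonlinear $\sigma$ model and transport coefficients}

For the orthogonal ensemble the field $Q$ takes values in
$O(n_1,n_2)/O(n_1)\times O(n_2)$, and the replica numbers $n_1,n_2$ are sent to
zero \cite{weg79}. We write
\begin{equation}
Q=e^{W_B}\Lambda e^{-W_B},\qquad
W_B=\begin{pmatrix}0&B\\B^T&0\end{pmatrix},\qquad
\Lambda={\rm diag}(1_{n_1},-1_{n_2}).
\end{equation}
The real $n_1\times n_2$ matrix $B$ is regarded as a vector with $m=n_1n_2$
components and norm $|B|^2=\tr BB^T$. The action is
\begin{equation}
S=\int d^dr\Big[-\frac{\sigma_0}{16}\tr(\nabla Q)^2+sV\Big],
\end{equation}
\begin{equation}
V=\tfrac18\tr(\Lambda Q-1)
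=\tfrac12\tr BB^T+\tfrac16\tr(BB^T)^2+\tfrac1{45}\tr(BB^T)^3+\dots
\label{V}
\end{equation}
Each component of $B$ thus has the bare propagator
$(s-\nabla\sigma_0\nabla)^{-1}$.

Transport coefficients are the response to a rotation of $\Lambda$. We fix a
matrix $e$ with $|e|=1$ and put $\Lambda(u)=e^{uW_e}\Lambda e^{-uW_e}$. On lead
$\alpha$ we impose $Q=\Lambda(u_\alpha)$, and in eq.~\eqref{V} we replace
$\Lambda$ by $\Lambda(u(\br))$. The partition function then defines the exact
counterpart of eq.~\eqref{esc},
\begin{equation}
-\ln\big(Z[u]/Z[0]\big)=\tfrac12\cE[u]+O(u^4).
\end{equation}
For $s=0$ one has $\cE=\sum G_{\alpha\beta}u_\alpha u_\beta$, where $G$ is the
mean conductance matrix per spin in units of the conductance quantum. For
$u_\alpha=0$ one has
\begin{equation}
\cE=s\int u^2-s^2\iint u(\br)\,\Pi(\br,\br')\,u(\br'),
\label{Pi}
\end{equation}
where $\Pi=\langle G^RG^A\rangle/(2\pi N_F)^2$ is the exact diffusion
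propagator. In an infinite homogeneous medium
$\Pi(q)^{-1}=s+\sigma(\omega)q^2+O(q^4)$. Hence
$\cE=\sigma(\omega)\int(\nabla u)^2$ for slowly varying $u$.

\subsection{Covariant form of the action}

The target is a symmetric space, and $B$ is a normal coordinate on it. The
curvature is the double commutator \cite{hel78}, which gives
\begin{equation}
R(X,Y)Z=YX^TZ+ZX^TY-XY^TZ-ZY^TX .
\label{R}
\end{equation}
We write $R_BX=R(X,B)B$. In any symmetric space the Jacobi equation has constant
coefficients in a parallel frame. In that frame a change $dB$ displaces the
point by $(\sin\sqrt{R_B}/\sqrt{R_B})\,dB$, and the rotation generated by $e$
displaces it by $\cos\sqrt{R_B}\;e\,du$. After the substitution
$Q\to e^{uW_e}Qe^{-uW_e}$ the action therefore reads
\begin{equation}
S=\int d^dr\Big[\frac{\sigma_0}{2}\Big|\frac{\sin\sqrt{R_B}}{\sqrt{R_B}}\nabla B
+\cos\sqrt{R_B}\;e\,\nabla u\Big|^2+sV(B)\Big],
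\label{cov}
\end{equation}
with $B=(u_\alpha-u)e$ on the leads. The volume element is
$\det(\sin\sqrt{R_B}/\sqrt{R_B})\,dB$. The target space enters only through the
tensor $R$ and the Taylor coefficients of $V$. We denote the tensor of
derivatives of $V$ of order $2j$ at $B=0$ by $V_{2j}$.

The cutoff must respect the symmetry and be independent of the target space.
Dimensional regularization is one choice. Another is to replace the sample by a
network of quasi-one-dimensional diffusive wires, with a mesh of the order of
the mean free path $\ell$. Each wire then contributes a heat kernel, whose
short-time expansion is built from the same tensors with universal coefficients.
On such a network $C(\br,\br)$ is finite, and eq.~\eqref{sc} holds as it stands.
The same cutoff is always used in both theories.

\section{Covariant perturbation theory}

\subsection{Diagrams and their weights}
\label{diagrams}

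Every vertex of eq.~\eqref{cov} is a connected contraction of tensors, and the
propagator is proportional to the unit matrix in the $m$ components. Therefore
\begin{equation}
\cE=\sum_\gamma I_\gamma\,w_\gamma .
\label{fact}
\end{equation}
The weight $w_\gamma$ is a connected contraction of tensors $R$, $V_4$,
$V_6,\dots$ with two vectors $e$. The coefficient $I_\gamma$ depends on the
sample, on $u$ and on the cutoff, but not on the target space. The rescaling
$B\to B/\sqrt g$ shows that each $R$ counts as one loop and each $V_{2j}$ as
$j-1$ loops.

The group $O(n_1)\times O(n_2)$ acts irreducibly on $B$, so every invariant
tensor with two indices is a multiple of the unit matrix. Consequently
$w_\gamma$ equals $1/m$ times the closed graph obtained by joining the two slots
occupied by $e$. For the same reason, a four-index vertex which is joined to
itself may be removed from this graph at the cost of a constant factor.

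We repeat this removal as long as possible. If there are at most three vertices,
all with four indices, we arrive at one of the following graphs:
\begin{enumerate}
\item[(i)] a closed line without vertices, of weight one;
\item[(ii)] two vertices joined by four lines;
\item[(iii)] three vertices, with two lines between each pair.
\end{enumerate}
Indeed, for three vertices without self-connections the numbers of lines obey
$l_{12}+l_{13}=l_{12}+l_{23}=l_{13}+l_{23}=4$, so that all are equal to two.

The graphs (ii) and (iii) will be called rings. They are traces of operators
acting on two-index tensors $Y$. We define
\begin{equation}
(\sR Y)_{ab}=R_{acbd}Y_{cd},\qquad (\sV Y)_{ab}=(V_4)_{abcd}Y_{cd},
\end{equation}
with the sign convention $\sR(B\otimes B)=R_B$. By the symmetries of $R$ and the
first Bianchi identity, any arrangement of its indices is a linear combination
of $R_{acbd}$ and $R_{adbc}$. The transposition of $Y$ commutes with $\sR$ and
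$\sV$. Every ring is therefore a universal linear combination of the traces
$\tr_+$ and $\tr_-$ of a product of these operators, taken over symmetric and
antisymmetric $Y$, respectively. On antisymmetric tensors $\sV$ vanishes.

\subsection{Weights in the replica limit}

A tensor $Y$ has two row indices and two column indices. Let $P_1$ exchange the
row indices, and let $E_1$ contract them and replace them by a Kronecker symbol.
The operators $P_2$ and $E_2$ do the same with the column indices.
Eqs.~\eqref{R} and \eqref{V} give
\begin{equation}
\sR=P_1+P_2-E_1-E_2,\qquad \sV=\tfrac43(P_1+E_1+E_2),
\end{equation}
where the second formula refers to symmetric $Y$.

On antisymmetric tensors $P_1=-P_2$. The nonzero eigenvalues of $\sR$ are $-n_1$
and $-n_2$, with multiplicities $n_2(n_2-1)/2$ and $n_1(n_1-1)/2$. Hence
\begin{equation}
\frac1m\tr_-\sR^k=\frac{(-1)^k}{2}\big[n_1^{k-1}(n_2-1)+n_2^{k-1}(n_1-1)\big]
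\to0,\qquad k\ge2 .
\end{equation}

On symmetric tensors $P_1=P_2$. The subspace $P_1=-1$ has dimension
$m(n_1-1)(n_2-1)/4$, and there $\sR=-2$ and $\sV=-4/3$. On the subspace $P_1=1$
we have $\sR=2-x$ and $\sV=4(1+x)/3$, where $x$ is an eigenvalue of $E_1+E_2$.
The values $x=0,\,n_1,\,n_2,\,n_1+n_2$ occur with multiplicities
$d_1d_2,\,d_2,\,d_1,\,1$, where $d_i=(n_i-1)(n_i+2)/2$.

For a polynomial $f$ we put $h(x)=f(2-x,4(1+x)/3)$. The trace
$\tr_+f(\sR,\sV)$ vanishes for $n_1=0$ and for $n_2=0$. The limit of its ratio
to $m$ is therefore its mixed derivative at the origin,
\begin{equation}
\frac1m\tr_+f(\sR,\sV)\to
\tfrac14f(-2,-\tfrac43)+\tfrac14h(0)+h'(0)+h''(0).
\label{trace}
\end{equation}
In particular,
\begin{equation}
\frac1m\tr_+\sR^k\to2^{k-2}\big[k^2-3k+1+(-1)^k\big]
=0,\ 0,\ 24\qquad\text{for }k=2,\ 3,\ 4 .
\label{key}
\end{equation}
Thus \emph{every ring of two or three curvature tensors vanishes in the replica
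limit}. The vanishing of the two- and three-loop terms of the $\beta$-function
\cite{hik81} expresses the same algebraic fact. Here it will be applied to the
complete diagrams, including their finite parts.

For $f=\sR\sV$, $\sV^2$ and $\sR^2\sV$, eq.~\eqref{trace} gives $0$, $8$ and
$-8$. The factors for a vertex joined to itself are the eigenvalues on the unit
tensor, $x=n_1+n_2\to0$. They are $2$ for $\sR$ and $4/3$ for $\sV$.

We also need the complete trace of $V_6$. For a form of degree six this trace is
$48$ times the average over independent standard Gaussian variables. Wick's
theorem gives
$\langle\tr(BB^T)^3\rangle=m(n_1^2+n_2^2+3m+3n_1+3n_2+4)$. The weight therefore
tends to $48\cdot4/45=64/15$. These numbers are collected in the first row of
Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{l|ccc|ccc|cc}
&\multicolumn{3}{c|}{self-connected}&\multicolumn{5}{c}{rings}\\
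&$R$&$V_4$&$V_6$&$\sR^2$&$\sR^3$&$\sR\sV$&$\sV^2$&$\sR^2\sV$\\ \hline
NL$\sigma$M, $n_1,n_2\to0$&2&4/3&64/15&0&0&0&8&$-8$\\
sphere, $N\to\infty$&2&4/3&64/15&0&0&0&0&0
\end{tabular}
\caption{Weights in the NL$\sigma$M and in the model of Sec.~\ref{sphere}.}
\label{tab}
\end{table}

\section{Self-consistent theory and its corrections}

\subsection{A model for which the self-consistent theory is exact}
\label{sphere}

The self-consistent exponent $\nu=1/(d-2)$ is well known to be that of the
spherical model. With a suitable potential the correspondence extends to the
full eq.~\eqref{sc}. We take a unit vector $\bm n=(\phi,\bm\pi)$, where $\bm\pi$
has $N$ components, and the action
\begin{equation}
S=a^2\int d^dr\Big[\frac{\sigma_0}{2}(\nabla\bm n)^2-s\ln\phi\Big],\qquad
a^2=\frac{N-1}{2},
\end{equation}
expanded about $\phi=1$. The target is a sphere of radius $a$ and dimension
$m=N$, with $V=-a^2\ln\cos(|B|/a)$. Eqs.~\eqref{cov} and \eqref{fact} apply with
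the same coefficients $I_\gamma$.

We impose $\bm n^2=1$ by adding $\frac12a^2\lambda(\br)(\bm n^2-1)$ to the
Lagrangian and integrate over $\bm\pi$. The resulting action is proportional to
$N$, so its saddle point is exact for $N\to\infty$ \cite{sta68}. For $u=0$,
variation with respect to $\lambda$ and $\phi$ gives
\begin{equation}
\phi^2(\br)+2H^{-1}(\br,\br)=1,\qquad H\phi=\frac{s}{\phi},\qquad
H=-\nabla\sigma_0\nabla+\lambda ,
\label{saddle}
\end{equation}
with $\phi=1$ and $H^{-1}=0$ on the leads. The second equation implies the
operator identity
\begin{equation}
\phi H\phi=s-\nabla\sigma_0\phi^2\nabla .
\end{equation}
If we put $\sigma=\sigma_0\phi^2$, then $H^{-1}=\phi C\phi$, and the first of
eqs.~\eqref{saddle} becomes $\sigma[1+2C(\br,\br)]=\sigma_0$. This is
eq.~\eqref{sc}.

The sources rotate the boundary values by the angles $u_\alpha/a$ and the axis
of the potential by $u/a$. Let the mean field rotate by $\theta/a$. Since the
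action is stationary in $\phi$ and $\lambda$, their changes do not contribute at
second order in $u$. The action therefore increases by
$\frac12\int[\sigma_0\phi^2(\nabla\theta)^2+s(\theta-u)^2]$, to be taken at its
stationary point in $\theta$. Hence $\cE=\cE_{\rm SC}$ for $N\to\infty$.

It remains to find the weights. With $E$ and $P$ the contraction and the
transposition of two-index tensors,
\begin{equation}
\sR=\frac{E-P}{a^2},\qquad \sV=\frac{2(E+1+P)}{3a^2}.
\end{equation}
On the unit tensor the eigenvalues tend to $2$ and $4/3$. The other $N^2-1$
eigenvalues are $O(1/N)$. A ring of two or more vertices thus has a trace of
order one and a weight of order $1/N$. The sixth-order term of $V$ is
$|B|^6/(45a^4)$. Its weight is $48(N+2)(N+4)/(45a^4)\to64/15$. This gives the
second row of Table~\ref{tab}.

Subtracting eq.~\eqref{fact} for the two models we obtain
\begin{equation}
\cE-\cE_{\rm SC}=\sum_\gamma I_\gamma
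\big(w_\gamma^{{\rm NL}\sigma{\rm M}}-w_\gamma^{\rm sphere}\big).
\label{diff}
\end{equation}

\subsection{Results for the d.c.\ conductance}

For $s=0$ the potential is absent, and a $k$-loop weight contains just $k$
curvature tensors. For $k\le3$ it reduces, by Sec.~\ref{diagrams}, to
self-connections and the rings $\sR^2$ and $\sR^3$. These entries of
Table~\ref{tab} are the same in both rows. Eq.~\eqref{diff} therefore gives
\begin{equation}
G_{\alpha\beta}=G^{\rm SC}_{\alpha\beta}+O(g^{-3}),
\label{A}
\end{equation}
where $G$ itself is of order $g$. No integral $I_\gamma$ has been evaluated.
Eq.~\eqref{A} thus holds for every shape, dimension, arrangement of leads and
profile $\sigma_0(\br)$. This is result (A).

At four loops the ring in eq.~\eqref{key} has weight $24$, and the agreement
ends. Indeed, agreement for all samples at this order would imply equal
$\beta$-functions in $d=2+\epsilon$. But the self-consistent theory has
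$\nu=1/\epsilon$, whereas the four-loop term of the NL$\sigma$M gives
$\nu=1/\epsilon-\frac94\zeta(3)\epsilon^2+\dots$ \cite{weg89}.

\subsection{Results for the diffusion propagator}

For $s\neq0$ the weights through two loops contain either at most two tensors
$R$ and $V_4$, or a single $V_6$. According to Table~\ref{tab}, only the ring
$\sV^2$ contributes to eq.~\eqref{diff}. It contains no curvature, so its
coefficient may be computed from eq.~\eqref{cov} with $R=0$.

The classical field is then $B=ye$, with $y=\theta-u$. Writing $B=ye+\eta$, we
find the vertex
\begin{equation}
S_3=\frac s6\int y\,(V_4)_{abcd}\,e_a\eta_b\eta_c\eta_d .
\end{equation}
The ring is the part of $-\frac12\langle S_3^2\rangle$ in which three lines join
the two vertices. There are $3!$ such pairings, and the weight is $8$. The
numerical factor is $3!\cdot8/36=4/3$, so that through two loops
\begin{equation}
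\cE=\cE_{\rm SC}-\frac43\,s^2\iint y(\br)\,C(\br,\br')^3\,y(\br').
\label{B1}
\end{equation}
To this order the last term may be evaluated with the bare or with the
self-consistent $C$. For $u=0$, eq.~\eqref{B1} gives the response between the
leads at frequency $\omega$, and hence the transmission of a pulse. For
$u_\alpha=0$ we have $y=-(1-sC)u$, and eq.~\eqref{Pi} yields
\begin{equation}
\Pi=C+\frac43\,(1-sC)*C^3*(1-sC).
\label{B2}
\end{equation}
Here and below $*$ denotes the operator product, while powers of $C$ are taken
pointwise. This is result (B). In a closed sample $1-sC$ annihilates constants,
so the new term conserves the particle number.

\subsection{Results for the dynamical diffusion coefficient}

We now take an infinite homogeneous medium and a slowly varying $u$, and put
$\bm A=\nabla u$. The terms of eq.~\eqref{cov} which contain $\bm A$ are
\begin{equation}
\sigma_0\int\Big[\bm A\cdot(e,\nabla B)+\tfrac12A^2-\tfrac12A^2(e,R_Be)
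+\tfrac16A^2|R_Be|^2-\tfrac23\bm A\cdot(e,R_B\nabla B)+\dots\Big].
\label{vert}
\end{equation}
After integration by parts the first term is proportional to $\nabla^2u$. It
does not contribute to $\cE$ at second order in gradients. In all loop diagrams
both vectors $e$ are therefore attached to curvature tensors.

At two loops this excludes the ring $\sV^2$, and there is no deviation. At three
loops the possible sets of tensors are $RRR$, $RV_6$, $RV_4V_4$ and $RRV_4$. If
there is only one $R$, it carries both vectors $e$ and is self-connected in the
closed graph. By Table~\ref{tab} the first two sets do not contribute to
eq.~\eqref{diff}. Two contributions remain. We express them through
\begin{equation}
J_0=\int C^4,\qquad J_1=\int C^2\,(C*C^2),\qquad J_2=\int C^3\,(C*C),
\end{equation}
where $C(\br)$ is the Fourier transform of $(s+\sigma q^2)^{-1}$. In a
three-loop term we need not distinguish $\sigma$ from $\sigma_0$.

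\emph{The set $RV_4V_4$.} The third term of eq.~\eqref{vert} changes $\sigma$ by
$-2\sigma$ times the local variance of one component of $B$. The ring $\sV^2$
inserts the self-energy found in eq.~\eqref{B1} into this line, which changes
the variance by $\frac43s^2J_2$. Hence
\begin{equation}
\delta\sigma_1/\sigma=-\tfrac83s^2J_2 .
\label{d1}
\end{equation}

\emph{The set $RRV_4$.} In the ring $\sR^2\sV$ each $R$ carries one vector $e$
and sends two lines to $V_4$. We place $V_4$ at the origin. Since it is totally
symmetric, the rest of the diagram may be evaluated on the field $B=C(\br)b$.
The four factors $b$ are afterwards contracted with $-sV_4$.

The two curvature tensors may belong to the same vertex. The fourth term of
eq.~\eqref{vert} then gives $\frac16\sigma A^2J_0|R_be|^2$. Otherwise they
belong to two copies of the last term, joined by one line. For $B=Cb+\eta$ the
part of $R_B\nabla B=R(\nabla B,B)B$ linear in $\eta$ is
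$R_b(C^2\nabla\eta-C\nabla C\,\eta)$. After integration by parts this vertex
becomes
\begin{equation}
\sigma\int(\bm A\cdot\nabla C^2)\,(e,R_b\eta).
\end{equation}
We integrate over $\eta$, average over directions and use
$-\sigma\nabla^2C=\delta-sC$. The result is
\begin{equation}
-\frac{\sigma^2}{2}|R_be|^2\int(\bm A\cdot\nabla C^2)\;C*(\bm A\cdot\nabla C^2)
=-\frac{\sigma A^2}{2d}(J_0-sJ_1)\,|R_be|^2 .
\label{cur}
\end{equation}
The contraction with $-sV_4$ replaces $|R_be|^2$ by
$-s\tr_+(\sR^2\sV)/m=8s$. The free energy density is
$\frac12\sigma(\omega)A^2$, and therefore
\begin{equation}
\delta\sigma_2/\sigma=\tfrac83sJ_0-\tfrac8d\,s\,(J_0-sJ_1).
\label{d2}
\end{equation}

Adding eqs.~\eqref{d1} and \eqref{d2} we arrive at the extended self-consistent
equation
\begin{equation}
\frac{D_0}{D(\omega)}=1+\frac1{\pi N_F}\int\frac{d^dq}{(2\pi)^d}\,
\frac1{-i\omega+D(\omega)q^2}-\Phi ,
\label{C1}
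\end{equation}
\begin{equation}
\Phi=\Big(\frac83-\frac8d\Big)sJ_0+\frac8d\,s^2J_1-\frac83\,s^2J_2 .
\label{C2}
\end{equation}
It is exact through three loops. For $\Phi=0$ it is the equation of Vollhardt
and W\"olfle. This is result (C).

\section{Applications of the extended theory}

\subsection{Wires and junctions}

By eq.~\eqref{A}, a three-loop calculation of a conductance is reduced to the
solution of eq.~\eqref{sc}. As an example we take $M$ identical wires, each of
classical conductance $g_0$, which connect a common node to $M$ leads. By
symmetry $G_{\alpha\beta}=g_1(\delta_{\alpha\beta}-1/M)$, where $1/g_1$ is the
renormalized resistance of one wire.

Let $t/g_1$, with $0\le t\le1$, be the renormalized resistance between a point
of a wire and its lead. The function $C$ at coinciding points is the resistance
from that point to all leads, namely $t(1-t+t/M)/g_1$. Since
$dx/\sigma=dt/g_1$, integration of eq.~\eqref{sc} along the wire gives
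\begin{equation}
\frac1{g_0}=\int_0^1\frac{dt}{g_1+2t(1-t+t/M)} .
\end{equation}
Hence $g_1=g_0-k_1+k_2/g_0-k_3/g_0^2+O(g_0^{-3})$, where the $k_j$ are the
cumulants of $2t(1-t+t/M)$ for uniformly distributed $t$. For $M\to\infty$ the
node acts as a lead, and
\begin{equation}
g_1=g_0-\frac13+\frac1{45g_0}+\frac2{945g_0^2}+O(g_0^{-3}).
\end{equation}
This is the known exact series for a wire \cite{mir00}, and eq.~\eqref{A}
explains the coincidence found in Ref.~\cite{pys10}. For a three-terminal
junction we obtain
\begin{equation}
g_1=g_0-\frac59+\frac{19}{405g_0}+\frac{268}{25515g_0^2}+O(g_0^{-3}).
\end{equation}

\subsection{Dynamical conductivity in $d=1,2,3$}

We put $\kappa=(s/\sigma)^{1/2}=(-i\omega/D)^{1/2}$. In a wire
$C=c\,e^{-\kappa|x|}$, with $c=1/(2\sigma\kappa)$. Elementary integrations give
$sJ_0=c^3/4$, $s^2J_1=5c^3/36$ and $s^2J_2=5c^3/32$. Eq.~\eqref{C1} becomes
\begin{equation}
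\frac{D_0}{D(\omega)}=1+2c+\frac{23}{36}\,c^3+O(c^4),\qquad d=1 .
\end{equation}

In two dimensions $C=K_0(\kappa r)/(2\pi\sigma)$. The Fourier transform of
$K_0^2(\kappa r)$ is $\pi v/(\kappa^2\sinh v)$, where $q=2\kappa\sinh(v/2)$.
Therefore
\begin{align}
(2\pi\sigma)^3sJ_0&=\frac14\int_0^\infty\frac{v^2\,dv}{\sinh v}=\frac78\zeta(3),\\
(2\pi\sigma)^3s^2J_1&=\frac14\int_0^\infty\frac{v^2\,dv}{\sinh v\,(2\cosh v-1)}
=\frac{11}{72}\zeta(3).
\end{align}
In the second line, expansion in $e^{-v}$ gives the sum of $j^{-3}$ over all
positive $j\equiv2,3,4\pmod 6$. Since $J_2=-\frac14\partial J_0/\partial s$ and
$J_0\propto1/s$, we also have $sJ_2=J_0/4$. The correction is thus a finite
constant,
\begin{equation}
\Phi=-\frac{41}{36}\,\frac{\zeta(3)}{(2\pi\sigma)^3},\qquad d=2 .
\end{equation}
It contains no logarithm and is not visible in the three-loop $\beta$-function.

In three dimensions the coefficient of $J_0$ in eq.~\eqref{C2} vanishes, and
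$J_1$ converges. The integral $J_2$ is logarithmic. With
$C=e^{-\kappa r}/(4\pi\sigma r)$ and $C*C=e^{-\kappa r}/(8\pi\sigma^2\kappa)$ we
find $s^2J_2=\kappa^3[\ln(1/\kappa\ell)+O(1)]/(128\pi^3\sigma^3)$. Distances of
order $\ell$ may in addition contribute a term linear in $\omega$, with a
coefficient $b_1$ that depends on the cutoff. Through three loops the
low-frequency conductivity of the metal is then
\begin{equation}
\sigma(\omega)=\sigma(0)+\frac{\kappa}{2\pi}+b_1\kappa^2
-\frac{\kappa^3}{48\pi^3\sigma^2}\ln\frac1{\kappa\ell}+O(\kappa^3),\qquad d=3 .
\end{equation}
The original self-consistent equation gives a power series in $\omega^{1/2}$.
The term $\omega^{3/2}\ln\omega$ is the first singularity which it misses at
this order, and its coefficient is independent of the cutoff.

\subsection{Comparison with exact results}

The two weights which distinguish the rows of Table~\ref{tab} can be tested
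independently.

The first test concerns eq.~\eqref{B2} in $d=2$, at distances
$\ell\ll r\ll1/|\kappa|$. With leading logarithmic accuracy, the ratio of the
conductivities at the scales $r$ and $1/\kappa$ is $z=1+2C(r)$. The two
nontrivial operators bilinear in $Q$ scale as $z^2$ and $z^{-1}$ \cite{weg80}.
Hence $\Pi(r)$ is a linear combination of $z^2$, $z^{-1}$ and $1$. The condition
$\Pi=C+O(C^3)$ fixes the three coefficients, with the result
\begin{equation}
\Pi=\tfrac16(z^2-z^{-1})=C+\tfrac43C^3+O(C^4).
\end{equation}
The cubic term agrees with eq.~\eqref{B2}. The new term is thus the first
effect of multifractality which self-consistency does not reproduce.

The second test concerns a small closed sample, in which only the uniform mode
of $Q$ fluctuates. We set the volume to one, so that $C=1/s$ and the term
\eqref{cur} is absent. Eqs.~\eqref{d1} and \eqref{d2} then cancel. Our result is
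therefore $\sigma/\sigma_0=(1+2/s)^{-1}$ through order $s^{-3}$.

In this limit one has exactly
$\sigma/\sigma_0=-\frac18\langle\tr[W_e,Q]^2\rangle$. This average is the
analytically continued two-level correlation function minus $2/s$. The form
factor of the orthogonal ensemble is $K(\tau)=2\tau-\tau\ln(1+2\tau)$ for
$\tau<1$ \cite{meh04}, which gives
\begin{equation}
\frac{\sigma}{\sigma_0}=1-\frac2s+2\int_0^\infty K(\tau)e^{-s\tau}d\tau
=1-\frac2s+\frac4{s^2}-\frac8{s^3}+\frac{24}{s^4}+\dots
\end{equation}
The two expressions agree through $s^{-3}$, which confirms the cancellation.

\subsection{Other symmetry classes}

Strong spin-orbit scattering is described by the compact form of the same target
space. There $R$ changes sign, and $V_{2j}$ is multiplied by $(-1)^{j-1}$. Every
$k$-loop term is thus multiplied by $(-1)^k$, provided $N_F$ counts both spin
states. Results (A)--(C) carry over to the symplectic ensemble, with $1+2C$
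replaced by $1-2C$ and $\Phi$ replaced by $-\Phi$. For the unitary ensemble the
one-loop term vanishes while the two-loop term does not \cite{ost13}, and the
present argument gives no equation of the form \eqref{sc}.

\section{Conclusion}

The self-consistent theory of Anderson localization is considerably more
accurate than its derivation suggests. For the d.c.\ conductance, all terms
which it omits at two and three loops have zero weight in the replica limit,
whatever the geometry. At finite frequency the omitted terms can be calculated,
and eqs.~\eqref{B1} and \eqref{C1} include the leading ones.

Two limitations remain. The four-loop correction to the conductance of a general
sample has not been calculated here. Moreover, the extended equations are
controlled only at large conductance, so that they give no improved value of the
critical exponent in $d=3$.

\end{document}
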